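\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calH}{\mathcal H}
\newcommand{\calD}{\mathcal D}
\newcommand{\ft}{\mathfrak t}
\newcommand{\la}{\lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\sap}{\sigma_{ap}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}
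\title[Optimal spectral enclosures]{Optimal spectral enclosures for perturbations of J-non-negative operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that all perturbations of a $J$-non-negative operator $A_0$ with relative form bound less than one are $J$-non-negative near infinity if and only if the resolvent of $A_0$ tends to zero along the imaginary axis. For regular $A_0$ we determine the smallest spectral enclosure that can be given in terms of the form bounds and the norm of the fundamental symmetry associated with $A_0$. This extends a theorem of Philipp to all relative bounds less than one and gives the optimal version of a theorem of Behrndt, Philipp and Trunk on bounded perturbations. We apply the results to indefinite Sturm-Liouville operators with $L^p$-potentials.
\end{abstract}

\subjclass[2020]{Primary 47B50, 47A55; Secondary 34L15}
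\keywords{$J$-non-negative operator, form-bounded perturbation, critical point, spectral enclosure}
\maketitle

\section{Introduction}
Let $J$ be a self-adjoint involution on a Hilbert space $\calH$. An operator $A$ for which $JA$ is self-adjoint is called $J$-self-adjoint. Operators of this kind govern the Klein-Gordon equation and differential expressions whose weight changes sign; see the references in \cite{bpt26,p}. A model case is
\begin{equation}\label{e:SL}
Af=\sgn\cdot(-f''+qf)\qquad\text{in }L^2(\R),
\end{equation}
where $J$ is multiplication by $\sgn$. For $q=0$ this operator is $J$-non-negative and has real spectrum. A real potential may create non-real eigenvalues, and bounds for them were obtained in \cite{bpt,bst,ci,p}.

The bounds in \cite{bpt,p} come from abstract theorems. There, $A_0$ is an injective $J$-non-negative operator whose critical points $0$ and $\infty$ are regular, and $\tau\ge\|E_+-E_-\|$, where $E_\pm$ are the spectral projections of $A_0$ for the two half-axes. Behrndt, Philipp and Trunk \cite[Thm.~3.1]{bpt} proved that, for bounded $J$-self-adjoint $V$, the operator $A_0+V$ is $J$-non-negative outside a compact set of height $\frac{1+\tau}2\|V\|$. Philipp \cite[Thm.~5.2]{p} extended this to $J$-symmetric $V$ with
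\begin{equation}\label{e:quad}
\|Vf\|^2\le\alpha^2\|f\|^2+\beta^2\|A_0f\|^2,\qquad f\in\dom A_0\subset\dom V,
\end{equation}
provided that $\beta^2<1/(\tau+\tau^2)$. For the model case this means $\beta<0.16$. Both theorems are restated in the recent article \cite{bpt26}, and we know of no stronger ones. For $\beta<1$ the mere existence of an enclosure can be deduced from \cite{cu} and \cite[Thm.~3.3]{bpt}, but its size then depends on a resolvent integral of the perturbed operator. For earlier work on perturbations in the form sense see \cite{bj,j}.

Here we work with form bounds, which are weaker than \eqref{e:quad}, and obtain three results. Put $C=\frac12(\tau+\tau^{-1})$ and $S=\frac12(\tau-\tau^{-1})$.

First, we find the exact hypothesis on $A_0$. All perturbations with form bound less than one are $J$-non-negative near $\infty$ if and only if $\|(A_0-iy)^{-1}\|\to0$ as $y\to\infty$ (Theorem \ref{t:stab}). Neither critical point has to be regular.

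Second, our main result, Theorem \ref{t:main}, determines the \emph{smallest} enclosure for every $\tau$ and all two-sided form bounds. It is a convex set, given explicitly as a union of discs. For bounded $V$ it yields the sharp estimates
\begin{equation}\label{e:bdd}
|\Im\la|\le C\|V\|,\qquad|\la|\le\sqrt{1+\tau^2}\,\|V\|,\qquad\la\in\sigma(A_0+V)\setminus\R .
\end{equation}

Third, under \eqref{e:quad} with any $\beta<1$, the operator $A_0+V$ is $J$-non-negative outside the set
\[
\dist\big(\la,[-C\alpha,C\alpha]\big)\le\alpha\,\frac{C+\beta S}{\sqrt{1-\beta^2}}
\]
(Corollary \ref{c:op}). For $\tau>1$ the range $\beta<1$ cannot be enlarged. Our results imply \cite[Thm.~5.2]{p} for all values of its parameters (Remark \ref{r:old}). We do not determine the smallest enclosure for the narrower class \eqref{e:quad} with $\beta>0$. For that class and $\tau>1$ we show that our bound on the imaginary part is optimal up to the factor $C/(C-1)$.

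As in \cite{bpt,p}, we split vectors by means of $E_\pm$. We then compress to the plane spanned by the two components. This is the idea behind the quadratic numerical range \cite{lt}, which was used for $J$-self-adjoint operator matrices in \cite{glmpt}. The new point is to compress the original scalar product together with the forms, instead of estimating $V$ in an equivalent norm. It turns out that nothing is lost in this step.

Section \ref{s:pre} fixes the setting. Section \ref{s:stab} contains the resolvent criterion, and Section \ref{s:K} solves the two-dimensional problem. The main theorem is proved in Section \ref{s:main} and applied to \eqref{e:SL} in Section \ref{s:SL}.

\medskip\noindent
\textbf{Notation.} We write $\varrho(A)$ for the resolvent set and $\sap(A)$ for the approximate point spectrum of $A$. For $\Delta\subset\C$ we set $B_r(\Delta)=\{z:\dist(z,\Delta)\le r\}$, and $B_r(z)=B_r(\{z\})$. For a form $\ft$ and a matrix $M$ we abbreviate $\ft[f]=\ft[f,f]$ and $M[v]=v^*Mv$.

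\section{Preliminaries}\label{s:pre}
Put $[f,g]=(Jf,g)$, and let $A$ be $J$-self-adjoint. Its spectrum consists of $\sap(A)$ and the mirror image of this set in $\R$. A point $\la\in\sap(A)$ is of \emph{positive type} if $\liminf[f_n,f_n]>0$ whenever $\|f_n\|=1$ and $(A-\la)f_n\to0$. It is of \emph{negative type} if always $\limsup[f_n,f_n]<0$; see \cite{lmm}.

The operator $A$ is \emph{$J$-non-negative} if $JA\ge0$ and $\varrho(A)\ne\emptyset$, and \emph{uniformly $J$-positive} if moreover $0\in\varrho(A)$. A $J$-non-negative operator has real spectrum and a spectral function whose only possible singularities are $0$ and $\infty$ \cite{l}. It is \emph{regular} if neither point is singular. The following notion is taken from \cite{bpt,p}.

\begin{defn}\label{d:nn}
Let $K\ni0$ be compact and symmetric with respect to $\R$, with $\C^+\setminus K$ simply connected. Then $A$ is \emph{$J$-non-negative over $\ol\C\setminus K$} if
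\begin{enumerate}
\item[(i)] $\sigma(A)\setminus\R\subset K$;
\item[(ii)] the spectral points in $(0,\infty)\setminus K$ are of positive type, and those in $(-\infty,0)\setminus K$ are of negative type;
\item[(iii)] $\|(A-\la)^{-1}\|=O(|\la|^2/|\Im\la|^2)$ for non-real $\la\to\infty$.
\end{enumerate}
If this holds for some $K$, we say that $A$ is \emph{$J$-non-negative near $\infty$}.
\end{defn}

We use two known facts.
\begin{enumerate}
\item[(F1)] If $A$ is $J$-non-negative near $\infty$, there is a bounded $J$-self-adjoint projection $P$ reducing $A$ such that the part of $A$ in $P\calH$ is bounded and everywhere defined, and $[Af,f]\ge0$ on $\dom A\cap\ker P$ \cite[Def.~2.1 and Thm.~2.6]{bpt}.
\item[(F2)] Such an $A$ is regular at $\infty$ if and only if some bounded uniformly $J$-positive operator leaves $\dom A$ invariant \cite[Prop.~2.3]{bpt}. If $A$ is uniformly $J$-positive, one may replace $\dom A$ by $\dom(JA)^{1/2}$ in this criterion \cite{cu}.
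\end{enumerate}

From now on $A_0$ is $J$-non-negative, $T_0=JA_0$, and $\ft_0$ is the closed form of $T_0$, with domain $\calD=\dom T_0^{1/2}$.

\begin{defn}
Let $0<\ell\le m$, $\alpha_->0$ and $\alpha_+\ge0$. A $J$-self-adjoint operator $A$ is a \emph{form perturbation of $A_0$ with bounds $(\ell,m,\alpha_-,\alpha_+)$} if $JA$ is bounded from below and its closed form $\ft$ has domain $\calD$ and satisfies
\begin{equation}\label{e:form}
\ell\,\ft_0[f]-\alpha_-\|f\|^2\le\ft[f]\le m\,\ft_0[f]+\alpha_+\|f\|^2,\qquad f\in\calD.
\end{equation}
\end{defn}

Every Hermitian form on $\calD$ satisfying \eqref{e:form} is closed, and hence defines such an $A$. Operator perturbations fit in as follows. Let $V$ be $J$-symmetric, $\alpha>0$, $0\le\beta<1$, and
\begin{equation}\label{e:op}
\|Vf\|\le\|(\alpha+\beta T_0)f\|,\qquad f\in\dom A_0\subset\dom V.
\end{equation}
Since $T_0\ge0$, this is weaker than \eqref{e:quad}. By the Kato-Rellich theorem, $A_0+V$ is $J$-self-adjoint. The Heinz inequality \cite[Thm.~V.4.12]{k} turns \eqref{e:op} into $|(JVf,f)|\le((\alpha+\beta T_0)f,f)$. Thus $A_0+V$ is a form perturbation with bounds $(1-\beta,1+\beta,\alpha,\alpha)$.

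We call a bounded operator $J_0$ a \emph{reducing symmetry} for $A_0$ if $J_0^2=I$, $JJ_0\ge0$ and $J_0A_0\subset A_0J_0$. If $A_0$ is regular and injective, then $J_0=E_+-E_-$ is one; see \cite[Sec.~5]{p}. In general we put $f^\pm=\frac12(f\pm J_0f)$ and $(f,g)_0=[J_0f,g]$. This is an equivalent scalar product in which $A_0$ and $J_0$ are self-adjoint, and $[f,g]=(f^+,g^+)_0-(f^-,g^-)_0$.

\begin{lem}\label{l:gram}
Let $J_0$ be a reducing symmetry with $\|J_0\|\le\tau$. Then
\[
\|f^\pm\|^2\le C\|f^\pm\|_0^2,\qquad|(f^+,f^-)|\le S\|f^+\|_0\|f^-\|_0,\qquad f\in\calH.
\]
If $f\in\calD$, then $f^\pm\in\calD$ and $\ft_0[f^+,f^-]=0$.
\end{lem}
\begin{proof}
With $G=J_0J$ we have $(f,g)=(Gf,g)_0$. Hence $G$ is positive and self-adjoint for $(\cdot,\cdot)_0$. Its spectrum lies in $[\tau^{-1},\tau]$, because $\|G^{\pm1}\|\le\tau$. From $J_0GJ_0=G^{-1}$ we get
\[
\|f^\pm\|^2=\tfrac12\big((G+G^{-1})f^\pm,f^\pm\big)_0,\qquad(f^+,f^-)=\tfrac12\big((G-G^{-1})f^+,f^-\big)_0,
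\]
which gives the estimates. For $f\in\dom A_0$ we have $[A_0f^+,f^-]=0$, so $\ft_0[f^\pm]\le\ft_0[f]$. The last claim follows since $\dom A_0$ is a core for $\ft_0$.
\end{proof}

\section{Stability of J-non-negativity near infinity}\label{s:stab}
In this section nothing is assumed about the critical points of $A_0$. We use the norms
\[
\|f\|_1^2=\|f\|^2+\ft_0[f],\qquad\|g\|_{-1}=\sup\{|(g,f)|:f\in\calD,\ \|f\|_1\le1\}\le\|g\|.
\]

\begin{thm}\label{t:stab}
For a $J$-non-negative operator $A_0$ the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\|(A_0-iy)^{-1}\|\to0$ as $y\to+\infty$.
\item[\rm(b)] For each $c>0$ there is $N_c>0$ such that $c\|f\|^2\le\|f\|_1^2+N_c\|Jf\|_{-1}^2$ for all $f\in\calD$.
\item[\rm(c)] Every form perturbation of $A_0$ is $J$-non-negative near $\infty$.
\item[\rm(d)] For each $c>0$ the operator $A_0-cJ$ is $J$-non-negative near $\infty$.
\end{enumerate}
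\end{thm}
\begin{proof}
(a)$\Rightarrow$(b). Let $f\in\calD$, $\eta=\|(A_0-iy)^{-1}\|$ and $g=(T_0-iyJ)^{-1}f$. Then $\ft_0[g]=\Re(f,g)$, so $\|g\|_1^2\le(\eta+\eta^2)\|f\|^2$. Moreover,
\[
\|f\|^2=\ft_0[g,f]-iy(g,Jf)\le\|g\|_1\big(\|f\|_1+y\|Jf\|_{-1}\big).
\]
Thus $\|f\|^2\le2(\eta+\eta^2)(\|f\|_1^2+y^2\|Jf\|_{-1}^2)$, and $\eta$ can be made arbitrarily small.

(b)$\Rightarrow$(a). Let $g=(A_0-iy)f$. Then $\ft_0[f]\le\|g\|\|f\|$ and $y\|Jf\|_{-1}\le\|f\|_1+\|g\|$. For $y^2\ge2N_c$ we obtain
\[
c\|f\|^2\le2\|f\|_1^2+\|g\|^2\le3\|f\|^2+2\|g\|^2.
\]
Hence $\|(A_0-iy)^{-1}\|^2\le2/(c-3)$ for $c>3$ and all large $y$.

(b)$\Rightarrow$(c). By \eqref{e:form} and (b) there is $N>0$ with
\[
\ft[f]\ge\tfrac\ell2\|f\|_1^2-N\|Jf\|_{-1}^2,\qquad\|JAf\|_{-1}\le N\|f\|_1,\qquad f\in\dom A.
\]
Put $g=(A-\la)f$. Then $|\la|\|Jf\|_{-1}\le N\|f\|_1+\|g\|$. So there is $r>0$, independent of $f$, such that $\ft[f]\ge\frac\ell4\|f\|^2-\|g\|^2$ for $|\la|\ge r$. Since $\ft[f]=\la[f,f]+[g,f]$ is real, this gives
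\begin{equation}\label{e:key}
\tfrac\ell4\|f\|^2\le(\Re\la)[f,f]+\|g\|\|f\|+\|g\|^2,\qquad\big|(\Im\la)[f,f]\big|\le\|g\|\|f\|.
\end{equation}
For real $\la$ with $|\la|\ge r$, the first inequality yields the sign types in Definition \ref{d:nn}(ii). For non-real $\la$ with $|\la|\ge r$, the two inequalities give $\|f\|\le N'|\la||\Im\la|^{-1}\|g\|$, with $N'$ depending only on $\ell$. The same holds at $\ol\la$. Hence $\la\in\varrho(A)$, and Definition \ref{d:nn} is satisfied with $K=B_r(0)$.

(c)$\Rightarrow$(d) is trivial.

(d)$\Rightarrow$(b). Apply (F1) to $A=A_0-cJ$. For $f\in\dom A_0$,
\[
\ft_0[f]-c\|f\|^2=[Af,f]\ge-\|AP\|\|Pf\|^2.
\]
By the closed graph theorem, $\|Pg\|_1\le N\|g\|$ for some $N$ and all $g\in\calH$. Therefore $|[Pf,g]|=|(Jf,Pg)|\le N\|Jf\|_{-1}\|g\|$, that is, $\|Pf\|\le N\|Jf\|_{-1}$. This proves (b) on the core $\dom A_0$, and hence on $\calD$.
\end{proof}

Condition (a) holds whenever $A_0$ has a reducing symmetry, since $A_0$ is then self-adjoint in an equivalent scalar product. It is strictly weaker than regularity at $\infty$.

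\begin{ex}
Let $H\ge1$ be an unbounded self-adjoint operator, let $0\le s<1$, and put
\[
J=\mat0II0,\qquad A_0=\mat0{H^s}H0.
\]
Then $A_0$ is uniformly $J$-positive. It is singular at $\infty$, because $E_+-E_-$ would have the unbounded entry $H^{(1-s)/2}$. We have
\[
(A_0-iy)^{-1}=(H^{1+s}+y^2)^{-1}\mat{iy}{H^s}H{iy},
\]
so (a) holds exactly when $s>0$. The case $s=0$ is the counterexample in \cite[Ex.~3.2]{bpt}.
\end{ex}

\section{A convex set defined by $2\times2$ matrices}\label{s:K}
Fix $\tau\ge1$ and bounds $(\ell,m,\alpha_-,\alpha_+)$. Note that $C\pm S=\tau^{\pm1}$ and $C^2-S^2=1$. For $\la=x+iy$, $u\in\R$ and $\omega\in\C$ put
\[
M(\la,u)=\mat{u+x}{-u+iy}{-u-iy}{u-x},\qquad\Gamma_\omega=\mat C\omega{\ol\omega}C.
\]
The matrices $M(\la,u)$, $u\in\R$, are exactly the Hermitian matrices that map $(1,1)^\top$ to $(\la,-\la)^\top$. Call a Hermitian matrix $M$ \emph{admissible} if
\begin{equation}\label{e:adm}
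\ell D-\alpha_-\Gamma_\omega\le M\le mD+\alpha_+\Gamma_\omega
\end{equation}
for some diagonal $D\ge0$ and some $|\omega|\le S$. Admissibility is preserved under conjugation by diagonal unitary matrices. We define
\begin{equation}\label{e:K}
K:=\{\la\in\C:M(\la,u)\text{ is admissible for some }u\in\R\}.
\end{equation}
Since \eqref{e:adm} is affine in $(\la,u,D,\omega)$, the set $K$ is convex.

\begin{lem}\label{l:discs}
The set $K$ is the union of the discs $B_\rho(z)$ with
\begin{align*}
z&=\frac{(\ell\alpha_++m\alpha_-)\veps}{a+\delta}\,(\vartheta g-i\Im\omega),\\
\rho^2&=\frac{(\alpha_--\ell\veps)(\alpha_++m\veps)}{(a+\delta)^2}\Big((aC+\delta g)^2-(\delta g\vartheta)^2-a^2|\omega|^2\Big).
\end{align*}
Here $0\le\veps\le\alpha_-/\ell$, $-1\le\vartheta\le1$ and $|\omega|\le S$, and we abbreviate $a=\alpha_++\alpha_-$, $\delta=(m-\ell)\veps$, $g=C+\Re\omega$. In particular, $K$ is compact, contains $0$, and is symmetric with respect to both axes.
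\end{lem}
\begin{proof}
In the basis $(1,\pm1)^\top/\sqrt2$ the matrices $M(\la,u)$, $D$ and $\Gamma_\omega$ become
\[
\mat0{\ol\la}\la{2u},\qquad\veps g\mat1\vartheta\vartheta1,\qquad\mat g{-i\Im\omega}{i\Im\omega}{2C-g},
\]
where $\veps\ge0$ and $|\vartheta|\le1$ parametrize all $D$. Let $L$ and $U$ be the lower and upper bounds in \eqref{e:adm}, written in this basis. Put
\[
p=-L_{11}=g(\alpha_--\ell\veps),\qquad q=U_{11}=g(\alpha_++m\veps).
\]
Then \eqref{e:adm} requires $p\ge0$. If $p,q>0$, it is equivalent to
\[
L_{22}+p^{-1}|\la-L_{21}|^2\le2u\le U_{22}-q^{-1}|\la-U_{21}|^2.
\]
Completing the square, we see that such a $u$ exists if and only if
\[
\Big|\la-\frac{qL_{21}+pU_{21}}{p+q}\Big|^2\le\frac{pq}{(p+q)^2}\det(U-L).
\]
This criterion remains correct for $p=0$ or $q=0$. In those cases \eqref{e:adm} forces $\la=L_{21}$ or $\la=U_{21}$, respectively, and is then solvable because $U-L\ge0$. Inserting the entries gives the stated discs.
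\end{proof}

\begin{cor}\label{c:support}
If $\ell=m=1$ and $\alpha_\pm=\alpha$, then
\[
K=\Big\{\la:\Re(e^{-i\phi}\la)\le\alpha\sqrt{1+(S+C|\cos\phi|)^2}\ \text{ for all }\phi\in\R\Big\}.
\]
\end{cor}
\begin{proof}
Now $z=\veps(\vartheta g-i\Im\omega)$ and $\rho^2=(\alpha^2-\veps^2)(C^2-|\omega|^2)$. Maximizing $\Re(e^{-i\phi}z)+\rho$ over $\vartheta$ and $\arg\omega$ gives $\veps(C|\cos\phi|+|\omega|)+\rho$. The maximum of this over $\veps$ is
\[
\alpha\big((C|\cos\phi|+|\omega|)^2+C^2-|\omega|^2\big)^{1/2},
\]
which is largest for $|\omega|=S$. This is the support function of the compact convex set $K$.
\end{proof}

For general bounds the height of $K$ can also be computed. Set
\begin{equation}\label{e:h}
\kappa=\max\Big\{\sqrt{m/\ell},\sqrt{\alpha_+/\alpha_-}\Big\},\qquad h=\frac12\Big(\kappa\tau\alpha_-+\frac{\alpha_+}{\kappa\tau}\Big).
\end{equation}

\begin{lem}\label{l:stadium}
We have $ih\in K$ and $K\subset B_h([-C\alpha_-,C\alpha_-])$.
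\end{lem}
\begin{proof}
Take $D=tI$ and $\omega$ real. The matrix $M$ with eigenvectors $(1,1)^\top$ and $(1,-1)^\top$ and eigenvalues $\ell t-\alpha_-(C+\omega)$ and $mt+\alpha_+(C-\omega)$ is admissible and has equal diagonal entries. If $\kappa^2=m/\ell$, choose $\omega=S$ and $2t=\alpha_-\tau/\ell-\alpha_+/(m\tau)\ge0$. Otherwise choose $\omega=t=0$. In both cases $\det M=-h^2$, so a diagonal unitary matrix conjugates $M$ into some $M(ih,u)$. Thus $ih\in K$.

Now let $\la=x+iy\in K$, where we may assume $x,y\ge0$. After a diagonal unitary conjugation we have an admissible $M$ with diagonal entries $u\pm x$ and off-diagonal entries $w=\sqrt{u^2+y^2}$. For $\phi\in[0,\pi/2]$ put
\[
k=\kappa+2\cos\phi,\qquad v=(1,1)^\top,\qquad v'=(\kappa,-k)^\top.
\]
Then $mD[v]\le\ell D[v']$ and $\alpha_-\kappa k\ge\alpha_+$. So \eqref{e:adm} gives
\[
M[v]-M[v']\le\alpha_+\Gamma_\omega[v]+\alpha_-\Gamma_\omega[v']\le C\alpha_-(\kappa+k)^2-2(C-S)(\alpha_-\kappa k-\alpha_+).
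\]
On the other hand,
\[
M[v]-M[v']=(k^2-\kappa^2)x+c_1w-c_2u,\qquad c_1=2(1+\kappa k),\quad c_2=\kappa^2+k^2-2.
\]
Here $c_1+c_2=(\kappa+k)^2$ and $c_1-c_2=4\sin^2\phi$. Hence $c_1\ge|c_2|$ and
\[
c_1w-c_2u\ge y\sqrt{c_1^2-c_2^2}=2(\kappa+k)y\sin\phi.
\]
Combining these estimates and dividing by $2(\kappa+k)$, we obtain
\[
x\cos\phi+y\sin\phi\le C\alpha_-(\kappa+\cos\phi)-\frac{\alpha_-\kappa k-\alpha_+}{\tau(\kappa+k)}.
\]
The last fraction increases with $k$. Replacing $k$ by $\kappa$ in it bounds the right-hand side by $C\alpha_-\cos\phi+h$. As $\phi\in[0,\pi/2]$ is arbitrary, $\dist(\la,[-C\alpha_-,C\alpha_-])\le h$.
\end{proof}

\section{The optimal perturbation result for J-non-negative operators}\label{s:main}

\begin{thm}\label{t:main}
Fix $\tau\ge1$ and bounds $(\ell,m,\alpha_-,\alpha_+)$. Let $K$ and $h$ be given by \eqref{e:K} and \eqref{e:h}.
\begin{enumerate}
\item[\rm(i)] Let $A_0$ be $J$-non-negative with a reducing symmetry of norm at most $\tau$. Then every form perturbation $A$ of $A_0$ with these bounds is $J$-non-negative over $\ol\C\setminus K$ and regular at $\infty$. In particular, it is $J$-non-negative over $\ol\C\setminus B_h([-C\alpha_-,C\alpha_-])$.
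\item[\rm(ii)] Every point of $K$ is a limit of non-real eigenvalues of such operators $A$. One may take $\dim\calH=4$ and $A_0$ uniformly $J$-positive with $\|E_+-E_-\|=\tau$. Hence no smaller compact set has property {\rm(i)}.
\end{enumerate}
\end{thm}

\begin{rem}
(a) For bounded $V$, the theorem and Corollary \ref{c:support} give \eqref{e:bdd} and show that both constants are optimal. The corresponding constants in \cite[Thm.~3.1]{bpt} are $\frac{1+\tau}2$ and $1+\tau$.

(b) Regularity at $0$ can be dispensed with, by the shift used in \cite[Thm.~3.3]{bpt}. If $A_0$ is only regular at $\infty$ and $\eta>0$, then $A_0+\eta J$ is uniformly $J$-positive and, by (F2), regular. The theorem applies to it, with the norm of its reducing symmetry as $\tau$ and with $\alpha_-+\ell\eta$ in place of $\alpha_-$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Step 1.} We show that $\la\in K$ whenever there are $f_n\in\dom A$ with
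\begin{equation}\label{e:neutral}
\|f_n\|_0^2=2,\qquad(A-\la)f_n\to0,\qquad[f_n,f_n]\to0.
\end{equation}
These conditions imply $\|f_n^\pm\|_0\to1$ and $\ft[f_n]=[Af_n,f_n]\to0$. By \eqref{e:form} and Lemma \ref{l:gram}, the sequences $(f_n^\pm)$ are bounded in $\calD$. Define Hermitian $2\times2$ matrices by
\[
M_n[v]=\ft[v_1f_n^++v_2f_n^-],\quad D_n[v]=\ft_0[v_1f_n^++v_2f_n^-],\quad G_n[v]=\|v_1f_n^++v_2f_n^-\|^2.
\]
They are bounded, so along a subsequence they converge to matrices $M$, $D$ and $G$. By \eqref{e:form},
\[
\ell D-\alpha_-G\le M\le mD+\alpha_+G.
\]
By Lemma \ref{l:gram}, $D\ge0$ is diagonal, the diagonal entries of $G$ are at most $C$, and $\omega=G_{12}$ satisfies $|\omega|\le S$. Thus $G\le\Gamma_\omega$, and $M$ is admissible. The entries of $M_n(1,1)^\top$ are
\[
\ft[f_n,f_n^\pm]=[Af_n,f_n^\pm]=\pm\la\|f_n^\pm\|_0^2+o(1).
\]
Hence $M=M(\la,u)$ for some $u$, and $\la\in K$.

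\emph{Step 2.} We prove (i). If $\la\in\sap(A)$ is non-real, its approximate eigenvectors satisfy $[f_n,f_n]\to0$, because $[Af_n,f_n]$ is real. So $\la\in K$ by Step 1. As $K$ is symmetric, $\sigma(A)\setminus\R\subset K$.

Next let $\la\in\sigma(A)\cap\R$, $\la\ne0$, fail to be of the type required in Definition \ref{d:nn}(ii). Then there are unit vectors $f_n$ with $(A-\la)f_n\to0$ and $[f_n,f_n]\to c$, where $\la c\le0$. On $\calH\oplus\C$ consider
\[
J\oplus\sgn\la,\qquad J_0\oplus\sgn\la,\qquad A_0\oplus(\la/m),\qquad A\oplus\la.
\]
These operators satisfy the hypotheses with the same constants. After normalization, the vectors $f_n\oplus\sqrt{|c|}$ satisfy \eqref{e:neutral}. Hence again $\la\in K$.

The resolvent estimate in Definition \ref{d:nn}(iii) follows from Theorem \ref{t:stab}. Finally, $J_0$ is uniformly $J$-positive and leaves $\calD$ invariant. For $\eta>\alpha_-$ the operator $A+\eta J$ is uniformly $J$-positive with form domain $\calD$, so it is regular at $\infty$ by (F2). It has the same domain as $A$, so (F2) shows that $A$ is regular at $\infty$ as well.

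\emph{Step 3.} We prove (ii). Since $K$ is convex and contains $ih\neq0$, its non-real points are dense in it. Let $\la\in K\setminus\R$, and let $M=M(\la,u)$, $D$ and $\omega$ satisfy \eqref{e:adm}. On $\C^2\oplus\C^2$ put
\[
J_0=j\oplus j,\quad j=\mat100{-1},\qquad G=\mat{\Gamma_\omega}YY{\Gamma_{-\ol\omega}},\quad Y=\sqrt{S^2-|\omega|^2}\mat0110.
\]
The Hermitian matrix $G-CI$ anticommutes with $J_0$ and has square $S^2I$. Thus $G$ has the eigenvalues $\tau^{\pm1}$, and $J_0GJ_0=G^{-1}$. Equip $\C^4$ with the scalar product $(f,g)=g^*Gf$. Then $J=G^{-1}J_0$ is a self-adjoint involution, $[f,g]=g^*J_0f$, and $\|J_0\|=\|JJ_0\|=\|G^{-1}\|=\tau$.

Let $D_n=(D+n^{-1}I)\oplus nI$ and $A_0=J_0D_n$. This operator is uniformly $J$-positive, with $\ft_0[f]=D_n[f]$ and $E_+-E_-=J_0$. Write
\[
\Delta=(m-\ell)D_n+(\alpha_++\alpha_-)G>0
\]
as a block matrix $(\Delta_{ik})$, and put
\[
\Pi_n=\big(I,\ \Delta_{11}^{-1}\Delta_{12}\big):\C^4\to\C^2,\qquad Z=M-\ell D+\alpha_-\Gamma_\omega.
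\]
By \eqref{e:adm}, $0\le Z\le\Delta_{11}$. Since the Schur complement of $\Delta_{11}$ in $\Delta$ is positive, $\Pi_n^*\Delta_{11}\Pi_n\le\Delta$. Therefore
\[
M_n:=\ell D_n-\alpha_-G+\Pi_n^*Z\Pi_n
\]
lies between $\ell D_n-\alpha_-G$ and $mD_n+\alpha_+G$. In other words, $A=J_0M_n$ is a form perturbation of $A_0$ with the given bounds.

The matrices $\Pi_n$ are bounded in $n$, because $\Delta_{12}=(\alpha_++\alpha_-)Y$ and $\Delta_{11}\ge\alpha_-\tau^{-1}I$. Hence
\[
M_n=\mat{M+\ell n^{-1}I}{O(1)}{O(1)}{\ell nI+O(1)},
\]
and $(\ell n)^{-2}\det(M_n-zJ_0)\to\det(M-zj)$ locally uniformly in $z$. The limit is a non-zero polynomial that vanishes at $\la$. By Hurwitz's theorem, $\la$ is a limit of eigenvalues of $J_0M_n$, and these are eventually non-real.
\end{proof}

We now specialize to operator perturbations.

\begin{cor}\label{c:op}
Let $A_0$ be as in Theorem {\rm\ref{t:main}(i)}, let $\alpha>0$ and $0\le\beta<1$, and let $V$ be $J$-symmetric and satisfy \eqref{e:op}. Then $A=A_0+V$ is $J$-self-adjoint, regular at $\infty$, and $J$-non-negative over $\ol\C\setminus B_h([-C\alpha,C\alpha])$, where
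\begin{equation}\label{e:hop}
h=\alpha\,\frac{C+\beta S}{\sqrt{1-\beta^2}}.
\end{equation}
For all $\tau,\alpha,\beta$ there is such an $A$ with the eigenvalue $ih$. If $V$ satisfies the stronger inequality \eqref{e:quad}, then every $\la\in\sigma(A)$ satisfies in addition
\begin{equation}\label{e:waist}
(\Im\la)^2\le C^2\big((1-\beta^2)\alpha^2+\beta^2|\la|^2\big).
\end{equation}
\end{cor}
\begin{proof}
The first claim is Theorem \ref{t:main} with $\ell=1-\beta$, $m=1+\beta$ and $\alpha_\pm=\alpha$. For the second, take $2t=\alpha\tau/\ell-\alpha/(m\tau)$ and
\[
J=\mat0110,\quad J_0=\mat0{\tau^{-1}}\tau0,\quad A_0=tJ_0,\quad JV=\mat{\alpha+\beta t\tau}00{-\alpha-\beta t/\tau}.
\]
Then \eqref{e:op} holds with equality, and $A^2=-(mt+\alpha/\tau)(\alpha\tau-\ell t)I=-h^2I$.

For \eqref{e:waist} we may assume that $\la\in\sap(A)\setminus\R$. Let $\|f_n\|_0=1$ and $(A-\la)f_n\to0$. Then $[f_n,f_n]\to0$, and $(A_0f_n)$ is bounded since $\beta<1$. Put $g_n=((1-\beta^2)A_0-\la)f_n$ and $\rho^2=(1-\beta^2)\alpha^2+\beta^2|\la|^2$. By \eqref{e:quad},
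\begin{align*}
\|g_n\|^2&=(1-\beta^2)\big(\|(A_0-\la)f_n\|^2-\beta^2\|A_0f_n\|^2\big)+\beta^2|\la|^2\|f_n\|^2\\
&\le\rho^2\|f_n\|^2+o(1).
\end{align*}
Let $k_n=J_0f_n-s_nf_n$, where the numbers $s_n=\Re(J_0f_n,f_n)/\|f_n\|^2$ are bounded. By Lemma \ref{l:gram},
\[
\|f_n\|^2\|k_n\|^2=4\|f_n^+\|^2\|f_n^-\|^2-4\big(\Re(f_n^+,f_n^-)\big)^2\le C^2.
\]
As $[A_0f_n,k_n]$ is real, $\Im[g_n,k_n]=-(\Im\la)(1-s_n[f_n,f_n])\to-\Im\la$. Hence $|\Im\la|\le C\rho$.
\end{proof}

The next example shows how much can be gained by assuming \eqref{e:quad} instead of \eqref{e:op}.

\begin{ex}
Let $\tau>1$, $\ell=1-\beta$, $m=1+\beta$, $s=\sqrt{2C-2}$ and $N=\alpha s^2/(2\ell)$. Put
\[
X=\mat1ss{2C-1},\qquad H=\diag(N,0).
\]
The matrix $X$ has the eigenvalues $\tau^{\pm1}$. On $\C^2\oplus\C^2$ let
\[
J=\mat0II0,\qquad JA_0=H\oplus XHX,\qquad JV=\diag(-\beta N,-\alpha)\oplus\beta XHX.
\]
Then $\left(\begin{smallmatrix}0&X\\X^{-1}&0\end{smallmatrix}\right)$ is a reducing symmetry of norm $\tau$, and \eqref{e:quad} holds. The non-zero eigenvalues of $A_0+V$ satisfy $\la^2=mN(\ell N-\alpha s^2)$, that is,
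\[
\la=\pm i\alpha\kappa(C-1),\qquad\kappa=\sqrt{m/\ell}.
\]
Replacing the zero entry of $H$ by a small positive number makes $A_0$ invertible and changes $\la$ arbitrarily little. Since $h\le\alpha\kappa C$, the bound \eqref{e:hop} is optimal in the class \eqref{e:quad} up to the factor $C/(C-1)$, which tends to $1$ as $\tau\to\infty$.

An orthogonal sum of these examples with $\beta\uparrow1$ satisfies \eqref{e:quad} with $\beta=1$ and has unbounded non-real point spectrum. So the condition $\beta<1$ cannot be relaxed.
\end{ex}

\begin{rem}\label{r:old}
We verify that \cite[Thm.~5.2]{p} follows. Put $R=\frac{1+\tau}2$. That theorem assumes \eqref{e:quad} with $b:=2R\tau\beta^2<1$. If $JA\ge0$, it asserts that $A$ is $J$-non-negative, which holds because $\varrho(A)\ne\emptyset$. So let $\alpha>0$, and let $-\nu\in[-\infty,0)$ be the lower bound of $JV$. In our notation the enclosures of \cite{p} are
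\[
\Sigma=\bigcup_{|t|\le\gamma}B_{r\sqrt{\alpha^2+2\beta^2t^2}}(t),\qquad\gamma=R\min\{\alpha,\nu\},
\]
where either $r^2=R\tau$, or $r^2=R^2/(1-b)$ and $b<\frac{\tau-1}{2\tau}$. We have $C\le R$ and $\beta^2C^2\le b/2<1/2$. We claim that in both cases
\begin{equation}\label{e:elem}
C+\beta S\le r,\qquad\frac{C^2(1-\beta^2)}{1-\beta^2C^2}\le r^2.
\end{equation}
In the first case, $r^2-C^2=CS+\frac{\tau-1}2\ge\max\{\frac32S,S^2\}$. Thus $r-C\ge3S/(4r)\ge\beta S$, and the fraction in \eqref{e:elem} is at most $C^2+S^2\le r^2$. In the second case, $\beta<1/(1+\tau)$. Thus $C+\beta S\le R$, and the fraction is at most $R^2/(1-b)$.

If $\la=x+iy\in\sigma(A)$ and $|x|\le\gamma$, then \eqref{e:waist} and \eqref{e:elem} give $y^2\le r^2(\alpha^2+2\beta^2x^2)$. So $\la\in\Sigma$. For the points with $|x|>\gamma$, real or not, it suffices to find an enclosure $B_h([-d,d])$ with $d\le\gamma$ and $h^2\le r^2(\alpha^2+2\beta^2\gamma^2)$.

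If $\nu\ge\alpha$, Corollary \ref{c:op} provides one, since $h^2\le r^2\alpha^2(1+2\beta^2)$ by \eqref{e:elem}. If $\nu<\alpha$, use Theorem \ref{t:main} with the bounds $(1,1+\beta,\nu,\alpha)$, so that $d=C\nu$. If $(1+\beta)\nu\le\alpha$, then $h=C\sqrt{\alpha\nu}\le r\alpha$. Otherwise $\gamma>\alpha/2$, and $h$ is at most the value \eqref{e:hop} with $\beta/(2+\beta)$ in place of $\beta$. This gives $h^2\le r^2\alpha^2(1+\beta^2/2)$, as required.
\end{rem}

\section{An application to indefinite Sturm-Liouville operators}\label{s:SL}
Let $q\in L^p(\R)$ be real-valued and non-zero, where $1\le p\le\infty$. Let $A$ be the operator \eqref{e:SL}, with $JA$ defined by the form $\|f'\|_2^2+\int q|f|^2$ on $H^1(\R)$. This is the operator on the maximal domain, since the latter is $J$-self-adjoint as well \cite[Thm.~1.1]{bst}.

\begin{thm}
Put $\beta=\frac1{2p}$ and $Q=\|q\|_p^{1/(1-\beta)}$. Then $A$ is $J$-non-negative over $\ol\C\setminus B_h([-d,d])$, where
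\[
d=3(1-\beta)Q\le3Q,\qquad h=(3+2\sqrt2\,\beta)\sqrt{\frac{1-\beta}{1+\beta}}\;Q\le3Q.
\]
\end{thm}
\begin{proof}
The operator $A_0f=-\sgn\cdot f''$ on $H^2(\R)$ is $J$-non-negative, injective and regular \cite{cn}. Philipp showed that $\|E_+-E_-\|=3+2\sqrt2$ \cite[proof of Thm.~6.2]{p}. Thus $C=3$ and $S=2\sqrt2$. From $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$ and the inequalities of H\"older and Young we get
\[
\int|q||f|^2\le\|q\|_p\|f'\|_2^{2\beta}\|f\|_2^{2-2\beta}\le\beta\|f'\|_2^2+(1-\beta)Q\|f\|_2^2.
\]
Apply Theorem \ref{t:main} with $\ell=1-\beta$, $m=1+\beta$ and $\alpha_\pm=(1-\beta)Q$.
\end{proof}

\begin{rem}
Every non-real eigenvalue therefore satisfies $|\Im\la|\le3Q$ and $|\Re\la|\le6Q$. The constants in \cite[Thm.~6.2]{p}, which requires $p\ge2$, exceed $2+\sqrt2$ and $4+2\sqrt2$. For $p=2$ they are about $5.5$ and $10.2$, while the theorem above gives $2.88$ and $5.13$.

Cuenin and Ibrogimov \cite{ci} have a better bound for the imaginary part, and a smaller enclosure for $p=1$. For $p>1$ their regions are unbounded. The gain here lies in the real part and in the location of the spectrum of definite type.
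\end{rem}

\end{document}
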